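\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sharp $\ell^p$-Improving Estimates in Higher Degree]
{Sharp $\ell^p$-Improving Estimates for Discrete Spherical Averages
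of Higher Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq3$, and let $A_R$ be the average over the integer solutions of
$|n_1|^k+\cdots+|n_d|^k=R^k$. For $d\geq k^{C\log k}$ we prove
\[
 \|A_Rf\|_{\ell^{p'}(\Z^d)}\leq C_{d,k}R^{-d(2/p-1)}\|f\|_{\ell^p(\Z^d)},
 \qquad (d+k)/d\leq p\leq2.
\]
The decay and the range are optimal, and there is no $R^\eps$ loss, even at
the endpoint. In the same dimensions we obtain the sharp improving estimates
for the dyadic maximal function and for the $k$-paraboloid, and we determine
all $\ell^p\to\ell^q$ bounds for discrete fractional integration along the
$k$-paraboloid.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geq3$. For $n\in\Z^d$ and for $R\geq1$ with
$R^k\in\mathbb N$, put
\[
 |n|_k:=\bigl(|n_1|^k+\cdots+|n_d|^k\bigr)^{1/k},
 \qquad S_R:=\{n\in\Z^d:|n|_k=R\}.
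\]
We consider only those $k$-spheres $S_R$ that are nonempty. When
$d\geq2k^2+2k-3$, the asymptotic formula in Waring's problem gives
\begin{equation}\label{eq:card}
 |S_R|\asymp_{d,k}R^{d-k};
\end{equation}
see \cite[Theorem~1.4]{Wooley} and \cite[Chapter~4]{Vaughan}. The
$k$-spherical average is
\[
 A_Rf(x):=\frac1{|S_R|}\sum_{n\in S_R}f(x-n).
\]
Throughout, $d_0(k):=k^{C\log k}$, where $C$ is a sufficiently large absolute
constant.

\begin{theorem}\label{thm:main}
Let $k\geq3$, $d\geq d_0(k)$, and
\[
 \frac{d+k}{d}\leq p\leq2.
\]
Then, uniformly in $R$,
\begin{equation}\label{eq:main}
 \|A_Rf\|_{\ell^{p'}(\Z^d)}\lesssim_{d,k}
 R^{-d(\frac2p-1)}\|f\|_{\ell^p(\Z^d)}.
\end{equation}
\end{theorem}

The proof also applies to the dyadic maximal function on $\Z^d$ and to the
average along the $k$-paraboloid in $\Z^{d+1}$. For any real $R\geq1$, these are
\[
 M_Rf:=\sup_{R\leq r\leq2R}|A_rf|,\qquad
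 P_Rf(x,x_{d+1}):=R^{-d}\sum_{|n|_k\leq R}f(x-n,x_{d+1}-|n|_k^k).
\]

\begin{theorem}\label{thm:second}
Let $k\geq3$ and $d\geq d_0(k)$. Then
\begin{align}
 \|M_Rf\|_{\ell^{p'}(\Z^d)}&\lesssim_{d,k}
 R^{-d(\frac2p-1)}\|f\|_{\ell^p(\Z^d)},
 &&\frac d{d-k}\leq p\leq2,\label{eq:maximal}\\
 \|P_Rf\|_{\ell^{p'}(\Z^{d+1})}&\lesssim_{d,k}
 R^{-(d+k)(\frac2p-1)}\|f\|_{\ell^p(\Z^{d+1})},
 &&\frac{d+2k}{d+k}\leq p\leq2.\label{eq:paraboloid}
\end{align}
\end{theorem}

\begin{remark}[Sharpness]\label{rem:sharp}
Testing on a cube of side $10R$, or on a box of size
$10R\times\cdots\times10R\times10R^k$ in the case of $P_R$, shows that none of
the three powers of $R$ can be improved. For a point mass and large $R$,
\[
 \|A_R\delta_0\|_{p'}\asymp R^{-(d-k)/p},\qquad
 \|M_R\delta_0\|_{p'}\asymp R^{k-d/p},\qquad
 \|P_R\delta_0\|_{p'}\asymp R^{-d/p}.
\]
Hence each estimate fails, by a power of $R$, below its stated endpoint.
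The same examples, duality, and interpolation determine every norm of $A_R$:
\begin{equation}\label{eq:all-norms}
 \|A_R\|_{\ell^p\to\ell^q}\asymp_{d,k}
 R^{-d(\frac1p-\frac1q)}+R^{-\frac{d-k}p}+R^{-\frac{d-k}{q'}},
 \qquad1\leq p\leq q\leq\infty.
\end{equation}
\end{remark}

\begin{corollary}[Fractional integrals]\label{cor:fractional}
Let $k\geq3$, $d\geq d_0(k)$, $0<\vartheta<1$, and $1\leq p,q\leq\infty$.
The operator
\[
 J_\vartheta f(x,x_{d+1}):=\sum_{n\in\Z^d\setminus\{0\}}
 \frac{f(x-n,x_{d+1}-|n|_k^k)}{|n|_k^{d\vartheta}}
\]
is bounded from $\ell^p(\Z^{d+1})$ to $\ell^q(\Z^{d+1})$ if and only if
\begin{equation}\label{eq:fractional}
 \frac1p-\frac1q\geq\frac{d(1-\vartheta)}{d+k},\qquad
 \frac1p>1-\vartheta,\qquad\frac1q<\vartheta.
\end{equation}
\end{corollary}

For $k=2$, improving estimates on lattice spheres were introduced by Hughes
\cite{Hughes} and Kesler--Lacey \cite{KL}. Han--Yang \cite{HY} recently reached
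the sharp endpoint $p=(d+2)/d$ in dimensions $d\geq4$, with an $R^\eps$ loss.
Their paper is our starting point. Its proof depends on Kloosterman sums and
on the fact that Euclidean spheres intersect in spheres, and neither tool is
available when $k\geq3$.

Averages over $k$-spheres were first studied by Magyar \cite{Magyar}; see also
\cite{ACHK}. For nonsingular positive definite forms of degree $k$, Hughes
\cite[Section~3]{Hughes} obtained the decay in \eqref{eq:main} and
\eqref{eq:maximal}, up to $R^\eps$, in the range
\[
 \frac{2(1+\gamma_0)}{1+2\gamma_0}\leq p\leq2,\qquad
 \gamma_0=\frac1{6k}\Bigl(\frac d{(k-1)2^k}-1\Bigr)>0.
\]
Bhojak--Choudhary--Samanta--Shrivastava \cite{BCSS} removed the loss for a
single average in the interior of this range. Hughes also treats $k$-spheres,
where better Weyl estimates apply.

These results interpolate a minor-arc $\ell^2$ estimate with a trivial
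$\ell^1\to\ell^\infty$ estimate. If a minor-arc Weyl sum saves $R^{-\sigma}$,
the two bounds are $R^{k-\sigma d}$ and $R^{k-d}$, and interpolation gives the
sharp decay for $p'\leq2\sigma d/k$. Vinogradov's mean value theorem provides
$\sigma$ of order $k^{-2}$. Theorem~\ref{thm:main} reaches $p'=(d+k)/k$, which
is slightly more than this calculation would give even with square-root
cancellation, $\sigma=1/2$.

Discrete fractional integration along quadratic paraboloids was studied by
Stein--Wainger \cite{SW} and Pierce \cite{Pierce}, and
Dasu--Demeter--Langowski \cite{DDL} found the sharp improving range in that
case. Estimate \eqref{eq:paraboloid} and Corollary~\ref{cor:fractional} give
the counterparts in every higher degree. For polynomial curves, see
\cite{HKLMY,DHV}. Our method needs both a large dimension and a diagonal
form, so it says nothing about curves or about general forms. We have not
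tried to optimize $d_0(k)$.

\medskip
\noindent\textbf{Incidence formulation.}
In Sections~2--8, $R$ is a positive integer and $Q:=\{1,\ldots,R\}^d$. We
consider nonempty sets $E,F\subset Q$ and write
\begin{equation}\label{eq:N}
 N:=|E||F|=R^{(1+t)d}.
\end{equation}
Let $\Phi(n)=c_1n_1^k+\cdots+c_dn_d^k$, where the $c_i$ are nonzero integers.

\begin{proposition}[Local incidence estimates]\label{prop:local}
Let $k\geq3$ and $d\geq d_0(k)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For arbitrary functions $u,v:Q\to\Z$, the proportion $\rho$ of pairs
$(x,y)\in E\times F$ with
\begin{equation}\label{eq:relation}
 \Psi(x,y):=\Phi(x-y)-u(x)-v(y)=0
\end{equation}
satisfies
\begin{equation}\label{eq:local1}
 \rho\lesssim_\Phi\Bigl(\frac{R^d}N\Bigr)^{\frac{11k}{10d}}
 +R^{-k}\Bigl(\frac{R^{2d}}N\Bigr)^{\frac{9k}{10d}}.
\end{equation}
\item For every $\lambda\in\Z$, the proportion $\rho$ of pairs
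$(x,y)\in E\times F$ with $|x-y|_k^k=\lambda$ satisfies
\begin{equation}\label{eq:local2}
 \rho\lesssim_{d,k}\Bigl(\frac{R^{d-k}}N\Bigr)^{\frac{21k}{20d}}
 +R^{-k}\Bigl(\frac{R^{2d}}N\Bigr)^{\frac{9k}{10d}}.
\end{equation}
\end{enumerate}
\end{proposition}

The restricted weak-type form of \eqref{eq:main} at the endpoint is
$\rho\lesssim(R^{d-k}/N)^{k/(d+k)}$. Together with $\rho\leq1$, estimate
\eqref{eq:local2} improves on this by a power as soon as $N$ moves away from
$R^{d-k}$ and $R^{2d}$. This gain yields the strong-type endpoint.

\medskip
\noindent\textbf{Strategy and new ingredients.}
As in \cite{HY}, we argue according to the size of $|E||F|$, using the circle
method for the largest sets and geometry for the smallest. For $k\geq3$ a long
intermediate range remains. There we need roughly $\rho\leq R^{-kt}$, so
\eqref{eq:relation} has to be detected by a modulus much larger than $R$.

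The mixed terms of $\Phi(x-y)$ form a bilinear expression in the vectors
$(x_i^a)$ and $(y_i^a)$, $1\leq a<k$. As in the Vinogradov--Korobov method
\cite[Chapter~8]{IK}, H\"older's inequality replaces each vector by a sum of
$k(k-1)/2$ independent copies. The price is a root whose order depends only
on $k$, which we can afford because the savings have the form $R^{-cd}$.
Decoupling \cite{BDG} bounds the entropy of the sums from below. We show that
enough of this entropy survives reduction modulo most members of a bounded
family of moduli. This step is a relative of Shearer's inequality
\cite{CGFS} and of the larger sieve \cite{Gallagher}. The exceptional moduli
depend on the values of the sums, so we cannot simply choose a good one.
Instead, we count complete bipartite subgraphs and use different moduli on
different edges.

Part (ii) requires a further factor $R^{-k}$ when $N$ is close to $R^d$. If
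one of the sets is dense in coordinate subspaces of a fixed large dimension,
this factor comes from Weyl sums. Otherwise we pass to a complete bipartite
configuration by a point--hyperplane argument of the kind found in
\cite{AS,SS,MST}. We then show that the configuration is small by
differentiating its equation four times. The expression that arises is the
cross-curvature of Ma--Trudinger--Wang \cite{MTW,KM}. For $|z|^k$ it has a
strict sign when $k>2$.

\medskip
\noindent\textbf{Proof structure.}
Proposition~\ref{prop:local} is assembled from the following estimates.
\begin{enumerate}[label=\textup{\Alph*.},leftmargin=2.2em,itemsep=0.3em]
\item \emph{Low and high density.} Theorem~\ref{thm:ends} gives
\eqref{eq:local1} for $t\leq1/(2k)$ and for $t\geq1-1/(5k^2)$.
\item \emph{Intermediate density.} Theorem~\ref{thm:middle} gives
\eqref{eq:local1} for all other $t$.
\item \emph{Critical density, with dense fibers.} Theorem~\ref{thm:fibers}
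gains the factor $R^{-k}$ for unions of dense coordinate fibers.
\item \emph{Critical density, without dense fibers.}
Theorem~\ref{thm:rigid} treats the sets that remain.
\end{enumerate}

\noindent\textbf{Organization of the paper.}
Section~2 collects the exponential sum estimates, and Section~3 proves
component A. Sections~4 and~5 prove component B. Components C and D occupy
Sections~6 and~7, and Section~8 puts the four together. In Section~9 we deduce
Theorems~\ref{thm:main} and~\ref{thm:second} and
Corollary~\ref{cor:fractional}.

\section{Preliminaries}

From now on $k\geq3$ and $d\geq d_0(k)$. Implicit constants may depend on $d$,
$k$, and the $c_i$, and we may assume that $R$ is large in terms of these.
Apart from \eqref{eq:dimension} below, every condition imposed on $d$ is
polynomial in $k$.

We write $\e(z)=e^{2\pi iz}$, and $\|z\|$ is the distance from $z$ to $\Z$.
The letter $\varpi$ always denotes a prime. A pair counted by $\rho$ is called
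an \emph{edge}. For $B\subset\{1,\ldots,d\}$, the projection onto the
coordinates in $B$ is $\pi_B$. Set
\[
 \sigma:=\frac1{5k^2},\qquad b_0:=\frac k\sigma,\qquad
 s:=\frac{k(k-1)}2,\qquad
 \hh(\alpha):=\min_{q\in\mathbb N}\bigl(q+R^k\|q\alpha\|\bigr).
\]
Note that $\hh(c_i\alpha)\geq\hh(\alpha)/|c_i|$.

\begin{lemma}[Weyl sums]\label{lem:weyl}
Let $W=\sum_{n\in J}\e(\alpha_1n+\cdots+\alpha_kn^k)$, where
$J\subset[-R,R]$ is an interval.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item One has $|W|\lesssim R\,\hh(\alpha_k)^{-1/(k+1)}+R^{1-\sigma}$.
\item If $\alpha_{k-1}=a/\varpi$ with $R<\varpi\leq2R$ and $\varpi\nmid a$,
then $|W|\lesssim R^{1-\sigma}$.
\item If $|B|=b_0$, then, uniformly in $\lambda$, the equation
$\sum_{i\in B}c_in_i^k=\lambda$ has $O(R^{b_0-k})$ integer solutions with
$|n_i|\leq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) we may take $J=[1,R_1]$ with $R_1\leq R$, after reflecting and
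subtracting initial segments. We may also assume $|W|\geq R^{1-\sigma}$, so
that $R_1\geq R^{1-\sigma}$. By \cite[Theorem~1.6]{Wooley}, there are integers
$q,a_1,\ldots,a_k$, which we may take to have no common factor, with
\[
 1\leq q\leq R_1^{1/4},\qquad
 |q\alpha_l-a_l|\leq R_1^{1/4-l}\quad(1\leq l\leq k).
\]
In case (b) this is impossible, since
$|q\alpha_{k-1}-a_{k-1}|\geq1/(2R)$ and $k-1\geq2$. In case (a), the major-arc
estimates \cite[Theorems~7.1--7.3]{Vaughan} give
\[
 |W|\lesssim R_1\bigl(q+R_1^k|q\alpha_k-a_k|\bigr)^{-1/(k+1)}+R_1^{1/4}.
\]
The right side increases with $R_1$, and (a) follows.

By orthogonality and (a), the number of solutions in (c) is
\[
 \lesssim R^{b_0}\int_0^1\hh(\alpha)^{-b_0/(k+1)}\,d\alpha+R^{b_0-k}.
\]
The set $\{\alpha\in[0,1]:\hh(\alpha)\leq T\}$ has measure at most
$2T^2R^{-k}$, and $b_0/(k+1)>2$. So the integral is $O(R^{-k})$.
\end{proof}

If $R<\varpi\leq2R$, we regard $Q$ as a subset of $\FF_\varpi^d$. Weil's bound
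in each coordinate and Plancherel's theorem show that, for $\varpi\nmid a$,
\begin{equation}\label{eq:weil}
 \sum_{y\in\FF_\varpi^d}
 \Bigl|\sum_{x\in\FF_\varpi^d}f(x)\,\e\bigl(a\Phi(x-y)/\varpi\bigr)\Bigr|^2
 \lesssim R^d\sum_x|f(x)|^2.
\end{equation}

For $x\in\R^d$, put $x^a:=(x_1^a,\ldots,x_d^a)$ and
$\gamma(x):=(x^1,\ldots,x^{k-1})$. The binomial theorem gives
\begin{equation}\label{eq:bilinear}
 \begin{gathered}
 \Phi(x-y)=\Phi(x)+\Phi(-y)+[\gamma(x),\gamma(y)],\\
 [X,Y]:=\sum_{i=1}^d\sum_{a=1}^{k-1}(-1)^{k-a}\binom kac_iX_{a,i}Y_{k-a,i}.
 \end{gathered}
\end{equation}
The \emph{moment sum} of $E$ is the random vector
\[
 X=(X_1,\ldots,X_{k-1}):=\gamma(x^{(1)})+\cdots+\gamma(x^{(s)}),
\]
where the $x^{(i)}$ are independent and uniform in $E$. Thus
$X_a\in\{1,\ldots,sR^a\}^d$. We abbreviate $(X_1,\ldots,X_l)$ by $X_{\leq l}$.

\begin{lemma}[Moment sums]\label{lem:moment}
For $1\leq l\leq k-1$,
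\[
 \sum_z\PP(X_{\leq l}=z)^2\leq R\,|E|^{-l(l+1)/2}.
\]
\end{lemma}

\begin{proof}
Put $r=l(l+1)$. The weighted form of Vinogradov's mean value theorem
\cite[Theorem~4.1]{BDG} states that, for every $\eps>0$,
\[
 \Bigl\|\sum_{n=1}^Rf(n)\,\e(\xi_1n+\cdots+\xi_ln^l)\Bigr\|_{L^r([0,1]^l)}
 \lesssim_\eps R^\eps\|f\|_2.
\]
Since $r\geq2$, Minkowski's inequality lets us apply this in each of $d$
coordinates in turn. Take $f=\one_E$ and $\eps=1/(2rd)$. It follows that two
independent sums of $r/2$ copies of $(x^1,\ldots,x^l)$, with $x$ uniform in
$E$, agree with probability at most $R|E|^{-r/2}$. Finally $r/2\leq s$, and
adding independent summands does not increase this probability.
\end{proof}

\section{The low-density and high-density estimates}

In this section and the next two, $\rho$ is the quantity in
Proposition~\ref{prop:local}(i). The first estimate below is the usual
finite-field argument; compare \cite{IR}.

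\begin{theorem}\label{thm:ends}
For all $E$ and $F$,
\begin{equation}\label{eq:low}
 \rho\lesssim R^{-1}+(R^d/N)^{1/2}.
\end{equation}
If $t\geq1-\sigma$, then
\begin{equation}\label{eq:high}
 \rho\lesssim R^{-k}(R^{2d}/N)^{9k/(10d)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\beta(\alpha):=\EE_{x\in E,\,y\in F}\,\e(\alpha\Psi(x,y))$. For every prime
$\varpi$,
\begin{equation}\label{eq:one-prime}
 \rho\leq\frac1\varpi+\frac1\varpi\sum_{a=1}^{\varpi-1}|\beta(a/\varpi)|.
\end{equation}
If $R<\varpi\leq2R$, then \eqref{eq:weil} gives
$|\beta(a/\varpi)|\lesssim(R^d/N)^{1/2}$, which proves \eqref{eq:low}.

Now let $t\geq1-\sigma$. Put $K:=(R^{2d}/N)^{9k/(10d)}$, so that
$1\leq K\leq R^{k\sigma}$, and choose $\varpi$ with
$R^k/K\leq\varpi\leq2R^k/K$. In particular $\varpi>R$. Plancherel's theorem on
$\Z^d$ and Lemma~\ref{lem:weyl}(a) give
\[
 |\beta(\alpha)|\leq N^{-1/2}\prod_{i=1}^d\sup_\xi
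 \Bigl|\sum_{|n|\leq R}\e(\alpha c_in^k+\xi n)\Bigr|
 \lesssim K^{\frac{5d}{9k}}
 \bigl(\hh(\alpha)^{-\frac d{k+1}}+R^{-\sigma d}\bigr).
\]
Suppose that $\varpi\nmid a$ and $\hh(a/\varpi)\leq T\leq R$. Then
$qa\equiv r\pmod\varpi$ for some $1\leq q\leq T$ and $0<|r|\leq2T/K$. There
are at most $4T^2/K$ such $a$, and there are none if $T<K/2$. Summing
dyadically in $T$, we obtain
\[
 \sum_{a=1}^{\varpi-1}\hh(a/\varpi)^{-\frac d{k+1}}
 \lesssim K^{1-\frac d{k+1}}+\varpi R^{-\sigma d}.
\]
Since $K^{5d/(9k)}\leq R^{\sigma d/2}$, inequality \eqref{eq:one-prime} becomes
\[
 \rho\lesssim\varpi^{-1}\bigl(1+K^{\frac{5d}{9k}+1-\frac d{k+1}}\bigr)
 +R^{-\sigma d/2}.
\]
The exponent of $K$ is negative because $k+1\leq4k/3$ and $d\geq6k$. Also
$\sigma d\geq2k$. Hence $\rho\lesssim KR^{-k}$.
\end{proof}

\section{Entropy of residue classes}

In this section and the next we assume $1/(2k)\leq t\leq1-\sigma$.

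\subsection{Parameters and moduli}

Our moduli will have size about $R^j$, where
\[
 j:=k(t+\tau/5),\qquad\tau:=\min(t,1-t).
\]
Note that $\tau\geq\sigma$ and $1/2\leq j<k$. The following parameters depend
only on $k$:
\[
 m:=\lceil320\log k\rceil,\quad\eta:=\frac\sigma{10},\quad
 n_0:=\frac{2^{m+2}k^2m^2}\eta,\quad G:=(\Z/n_0\Z)^m,\quad L:=|G|.
\]
Since $L=k^{O(\log k)}$, the hypothesis $d\geq d_0(k)$ ensures that
\begin{equation}\label{eq:dimension}
 \kappa:=\frac{\sigma d}{160m}\geq2ks^2L^2+1.
\end{equation}

Choose $mn_0$ distinct primes $\varpi_{l,z}\in(sR^{j/m},2sR^{j/m}]$, indexed by
$1\leq l\leq m$ and $z\in\Z/n_0\Z$. For $g\in G$ and
$T\subset\{1,\ldots,m\}$, set
\[
 q_T(g):=\prod_{l\in T}\varpi_{l,g_l},\qquad q(g):=q_{\{1,\ldots,m\}}(g).
\]
For $1\leq a\leq k-1$, let
\[
 M_a:=\lceil am/j\rceil\leq2km,\qquad\omega_a:=\min(1,m/M_a),\qquad
 w:=\sum_{a=1}^{k-1}a\,\omega_a.
\]
A vector in $\{1,\ldots,sR^a\}^d$ is determined by its residues modulo any
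$M_a$ of the chosen primes. The weights $\omega_a$ are nonincreasing in $a$.

\begin{lemma}\label{lem:gap}
One has $(1+t)w-(k-1)j\geq\sigma/40$.
\end{lemma}

\begin{proof}
If $a\leq j$, then $a\omega_a=a$. If $a>j$, then
$a\omega_a\geq am/(am/j+1)\geq j-j^2/(am)$. By concavity of
$a\mapsto\min(a,j)$,
\[
 \frac1{k-1}\sum_{a=1}^{k-1}\min(a,j)
 \geq\frac1{k-1}\int_{1/2}^{k-1/2}\min(a,j)\,da
 \geq\frac1k\int_0^k\min(a,j)\,da=j\Bigl(1-\frac j{2k}\Bigr).
\]
Moreover,
\[
 \frac1{k-1}\sum_{j<a<k}\frac ja\leq4\tau\log k.
\]
For $t\leq1/2$ this follows from $j=6k\tau/5$. For $t\geq1/2$ it holds because
the sum has at most $k-j\leq k\tau$ terms, each less than $1$. Therefore
\[
 \frac{(1+t)w}{(k-1)j}
 \geq(1+t)\Bigl(1-\frac t2-\frac\tau{10}\Bigr)-\frac{8\tau\log k}m
 \geq1+\frac{t(1-t)}2-\frac\tau5-\frac\tau{40}\geq1+\frac\tau{40}.
\]
The lemma follows, since $(k-1)j\geq1$ and $\tau\geq\sigma$.
\end{proof}

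\subsection{Reduction modulo most moduli}

Let $H$ denote Shannon entropy.

\begin{lemma}\label{lem:entropy}
Let $Z=(Z_1,\ldots,Z_{k-1})$ be any random vector with
$Z_a\in\{1,\ldots,sR^a\}^d$. For all but at most $\eta L/2$ elements $g\in G$,
\[
 H\bigl(Z\bmod q_T(g)\bigr)\geq\frac{|T|}m\sum_{a=1}^{k-1}\omega_a
 H(Z_a\mid Z_{\leq a-1})
 \qquad\text{for every }T\subset\{1,\ldots,m\}.
\]
\end{lemma}

\begin{proof}
Fix $a$ and $T$. For a set $\mathcal S$ of the chosen primes, put
\[
 \Delta(\mathcal S):=H\bigl(Z_a\mid Z_{\leq a-1},\
 (Z_a\bmod\varpi)_{\varpi\in\mathcal S}\bigr).
\]
The difference $\Delta(\mathcal S)-\Delta(\mathcal S\cup\{\varpi\})$ is the
entropy of $Z_a\bmod\varpi$ under the same conditioning. If
$|\mathcal S|<M_a$, call a prime $\varpi\notin\mathcal S$ \emph{poor} for
$\mathcal S$ when
\[
 \Delta(\mathcal S)-\Delta(\mathcal S\cup\{\varpi\})
 <\frac{\Delta(\mathcal S)}{M_a-|\mathcal S|}.
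\]
There are fewer than $M_a-|\mathcal S|$ poor primes. Otherwise that many of
them, together with $\mathcal S$, would determine $Z_a$, and subadditivity of
entropy would give $\Delta(\mathcal S)<\Delta(\mathcal S)$.

Choose $g\in G$ uniformly, and reveal $r:=\min(|T|,M_a)$ of the primes
$\varpi_{l,g_l}$, $l\in T$, one at a time. With probability at least
$1-mM_a/n_0$, none of them is poor for the set of its predecessors. In that
case $\Delta$ drops to at most
\[
 \Delta(\varnothing)\prod_{i=0}^{r-1}\Bigl(1-\frac1{M_a-i}\Bigr)
 =\Bigl(1-\frac r{M_a}\Bigr)\Delta(\varnothing).
\]
Since $r/M_a\geq\omega_a|T|/m$, this implies
\begin{equation}\label{eq:one-level}
 H\bigl(Z_a\bmod q_T(g)\mid Z_{\leq a-1}\bigr)
 \geq\frac{|T|}m\,\omega_aH(Z_a\mid Z_{\leq a-1}).
\end{equation}
The probability that \eqref{eq:one-level} fails for some $a$ and $T$ is at
most $2^{m+1}k^2m^2/n_0=\eta/2$. By the chain rule, and because conditioning
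reduces entropy, the sum over $a$ of the left side of \eqref{eq:one-level} is
at most $H(Z\bmod q_T(g))$.
\end{proof}

\subsection{Heavy residue classes}

Let $X$ be the moment sum of $E$. For $g\in G$ and nonempty $T$, a value $z$
of $X$ is \emph{heavy at $(g,T)$} if
\[
 \PP\bigl(X\equiv z\bmod q_T(g)\bigr)\geq R^\kappa|E|^{-w|T|/m}.
\]
The \emph{type} of $z$ is the set of pairs $(g,T)$ at which it is heavy. The
number of possible types depends only on $k$. A type is \emph{exceptional} if
more than $\eta L/2$ different elements $g$ occur in it.

\begin{lemma}\label{lem:heavy}
The probability that $X$ has a given exceptional type is at most
$R^{-(\kappa-1)/2}$.
\end{lemma}

\begin{proof}
Let $P>0$ be this probability, and let $Z$ be $X$ conditioned to have the given
type. Entropy is at least the negative logarithm of the collision
probability, so Lemma~\ref{lem:moment} gives
\[
 H(Z_{\leq l})\geq\tfrac{l(l+1)}2\log|E|-\log(R/P^2).
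\]
Put $\omega_k:=0$. Summation by parts gives
\[
 \sum_{a=1}^{k-1}\omega_aH(Z_a\mid Z_{\leq a-1})
 =\sum_{l=1}^{k-1}(\omega_l-\omega_{l+1})H(Z_{\leq l})
 \geq w\log|E|-\log(R/P^2).
\]
Because the type is exceptional, Lemma~\ref{lem:entropy} provides a pair
$(g,T)$ in it such that
\[
 H\bigl(Z\bmod q_T(g)\bigr)\geq\frac{w|T|}m\log|E|-\log(R/P^2).
\]
Every value of $Z$ is heavy at $(g,T)$, so $Z$ occupies at most
$R^{-\kappa}|E|^{w|T|/m}$ residue classes modulo $q_T(g)$. Comparing the two
bounds gives $R^\kappa\leq R/P^2$.
\end{proof}

\section{The intermediate-density estimate}

\begin{theorem}\label{thm:middle}
If $1/(2k)\leq t\leq1-\sigma$, then $\rho\lesssim R^{-k(t+\tau/10)}$, where
$\tau=\min(t,1-t)$.
\end{theorem}

\begin{proof}
Choose points $x_g\in E$ and $y_h\in F$, for $g,h\in G$, uniformly and
independently. By two applications of H\"older's inequality, all $L^2$ pairs
$(x_g,y_h)$ are edges with probability at least $\rho^{L^2}$. We weaken the
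condition on $(x_g,y_h)$ to $q(g+h)\mid\Psi(x_g,y_h)$ and expand in
characters. This gives
\begin{equation}\label{eq:grid}
 \rho^{L^2}\leq\EE_{\boldsymbol\alpha}|\beta(\boldsymbol\alpha)|,\qquad
 \beta(\boldsymbol\alpha):=\EE\,
 \e\Bigl(\sum_{g,h}\alpha_{gh}\Psi(x_g,y_h)\Bigr),
\end{equation}
where the entries $\alpha_{gh}$ are independent and uniform in
$q(g+h)^{-1}\Z/\Z$. Each entry vanishes with probability at most $R^{-j}$.
Hence the matrices with at most $\eta L^2$ nonzero entries contribute
$O(R^{-j(1-\eta)L^2})$ to \eqref{eq:grid}. We claim that every other matrix
satisfies
\begin{equation}\label{eq:claim}
 |\beta(\boldsymbol\alpha)|^{s^2}\lesssim R^{-(\kappa-1)/2}.
\end{equation}
By \eqref{eq:dimension}, the claim gives
$|\beta(\boldsymbol\alpha)|\lesssim R^{-kL^2}$, and so
$\rho\lesssim R^{-j(1-\eta)}$. This suffices, because
$j(1-\eta)\geq j-k\sigma/10\geq k(t+\tau/10)$.

To prove the claim, let $\Lambda$ be a real bilinear form, let $\mathbf a$ and
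$\mathbf b$ be independent random vectors, and let $|f|,|f'|\leq1$. Then
\[
 \bigl|\EE f(\mathbf a)f'(\mathbf b)\e(\Lambda(\mathbf a,\mathbf b))\bigr|^s
 \leq\EE_{\mathbf b}\bigl|\EE_{\mathbf a}f(\mathbf a)
 \e(\Lambda(\mathbf a,\mathbf b))\bigr|^s
 =\EE f_1(\mathbf A)f_1'(\mathbf b)\e(\Lambda(\mathbf A,\mathbf b)).
\]
Here $\mathbf A$ is the sum of $s$ independent copies $\mathbf a^{(i)}$ of
$\mathbf a$, the function $f_1$ is the conditional expectation of
$\prod_if(\mathbf a^{(i)})$ given $\mathbf A$, and $f_1'$ is unimodular.
In view of \eqref{eq:bilinear}, this applies to $\beta(\boldsymbol\alpha)$ with
$\mathbf a=(\gamma(x_g))_g$ and $\mathbf b=(\gamma(y_h))_h$. Applying it once
in each variable, we obtain
\begin{equation}\label{eq:holder}
 |\beta(\boldsymbol\alpha)|^{s^2}\leq
 \Bigl|\EE\,f_2\bigl((X_g)_g\bigr)f_2'\bigl((Y_h)_h\bigr)\,
 \e\Bigl(\sum_{g,h}\alpha_{gh}[X_g,Y_h]\Bigr)\Bigr|,
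\end{equation}
where $|f_2|,|f_2'|\leq1$, the $X_g$ are copies of the moment sum of $E$, the
$Y_h$ are copies of the moment sum of $F$, and all these variables are
independent.

Split the expectation in \eqref{eq:holder} into $O(1)$ pieces by prescribing
the type of every $X_g$ and every $Y_h$, the latter being defined relative to
$F$. By Lemma~\ref{lem:heavy}, a piece involving an exceptional type
contributes at most $R^{-(\kappa-1)/2}$.

Consider any other piece. For at most $\eta L^2$ pairs $(g,h)$ does $g+h$
occur in the type of $X_g$ or in the type of $Y_h$. So there is a pair with
$\alpha_{gh}\neq0$ for which $g+h$ occurs in neither. In lowest terms,
$\alpha_{gh}=a/q$, where $q=q_T(g+h)$ for some nonempty $T$. Fix all variables
except $X_g$ and $Y_h$. What remains has the form
\begin{equation}\label{eq:last-sum}
 \EE\,\psi(X_g)\psi'(Y_h)\,\e\bigl(a[X_g,Y_h]/q\bigr)
 =\sum_{z,z'\bmod q}\mu(z)\mu'(z')\,\e\bigl(a[z,z']/q\bigr),
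\end{equation}
where $\psi$ and $\psi'$ are bounded by $1$ and vanish on values that are heavy
at $(g+h,T)$. Here $\mu(z):=\EE\,\psi(X_g)\one_{X_g\equiv z}$, and $\mu'$ is
defined in the same way. Since $\|\mu\|_1,\|\mu'\|_1\leq1$,
\[
 \|\mu\|_2^2\leq R^\kappa|E|^{-w|T|/m},\qquad
 \|\mu'\|_2^2\leq R^\kappa|F|^{-w|T|/m}.
\]
For large $R$, the nonzero coefficients of $a[\,\cdot,\cdot\,]$ are units
modulo $q$. The matrix in \eqref{eq:last-sum} is therefore $q^{(k-1)d/2}$
times a unitary matrix. Using $q\lesssim R^{j|T|/m}$, \eqref{eq:N}, and
Lemma~\ref{lem:gap}, we bound \eqref{eq:last-sum} in absolute value by
\[
 q^{(k-1)d/2}\|\mu\|_2\|\mu'\|_2
 \lesssim R^{\kappa-\frac{d|T|}{2m}((1+t)w-(k-1)j)}
 \leq R^{\kappa-\frac{\sigma d}{80m}}=R^{-\kappa}.
\]
This proves \eqref{eq:claim}.
\end{proof}

\section{The critical-density estimate with dense fibers}

Set
\[
 D_0:=4k^3,\qquad D:=5D_0,\qquad M:=(D+1)/\sigma,\qquad b:=Mb_0.
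\]
For a set $B$ of $b$ coordinates, a \emph{$B$-fiber} is a subset of $Q$
obtained by fixing all coordinates outside $B$. It has $R^b$ points. We call
it \emph{dense for $F$} if at least $R^{b-D}$ of them lie in $F$.

\begin{theorem}\label{thm:fibers}
Suppose that, for some $B$, every $B$-fiber meeting $F$ is dense for $F$.
Then the proportion $\rho$ of pairs in $E\times F$ with $\Phi(x-y)=\lambda$
satisfies
\[
 \rho^3\lesssim R^{d-k}/N+R^{-1}.
\]
\end{theorem}

\begin{proof}
We may assume $\rho\geq4/R$. Fix $\varpi\in(R,2R]$ and define, on
$\FF_\varpi^d$,
\[
 \Theta(y):=\frac1{\varpi-1}\sum_{a=1}^{\varpi-1}
 \bigl|\EE_{x\in E}\,\e\bigl(a\Phi(x-y)/\varpi\bigr)\bigr|^2.
\]
By \eqref{eq:weil}, $\sum_y\Theta(y)\lesssim R^d/|E|$.

Call $y\in F$ \emph{popular} if it has at least $\rho|E|/2$ neighbors in $E$.
For such $y$ we have $\rho/2\leq1/\varpi+\Theta(y)^{1/2}$, and hence
$\Theta(y)\geq\rho^2/16$. At least half of the edges have a popular endpoint,
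so some $x_0\in E$ has at least $\rho|F|/2$ popular neighbors. Let $\Omega$ be
the union of the $B$-fibers that meet $F$. Then $|\Omega|\leq R^D|F|$ and
\begin{equation}\label{eq:popular}
 \rho^3|F|\lesssim\mathcal I(\Theta),\qquad\text{where }\
 \mathcal I(f):=\sum_{\substack{y\in\Omega\\\Phi(x_0-y)=\lambda}}f(y).
\end{equation}

Partition $B$ into sets $B_1,\ldots,B_M$ of size $b_0$. Let $\Pi_l$ be the
operator that averages over $\FF_\varpi$ in each coordinate of $B_l$, and put
$\Pi_J=\prod_{l\in J}\Pi_l$. Then
\[
 \Theta=\Theta_0-\sum_{J\neq\varnothing}(-1)^{|J|}\Pi_J\Theta,\qquad
 \Theta_0:=\prod_{l=1}^M(1-\Pi_l)\,\Theta.
\]
If $l\in J$, the function $\Pi_J\Theta$ is nonnegative and does not depend on
the coordinates in $B_l$. Summing over those coordinates first, by
Lemma~\ref{lem:weyl}(c), we get
\begin{equation}\label{eq:averaged}
 0\leq\mathcal I(\Pi_J\Theta)\lesssim R^{b_0-k}\varpi^{-b_0}
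 \sum_{y\in\FF_\varpi^d}\Theta(y)\lesssim\frac{R^{d-k}}{|E|}.
\end{equation}

To estimate $\mathcal I(\Theta_0)$, expand the square. The function $\Theta$ is
an average, over $a$ and over $x,x'\in E$, of products
\[
 \chi(y)=\prod_{i=1}^d\chi_i(y_i),\qquad
 \chi_i(z)=\e\bigl(ac_i((x_i-z)^k-(x_i'-z)^k)/\varpi\bigr).
\]
Applying $\prod_l(1-\Pi_l)$ to $\chi$ replaces each factor
$\chi_{B_l}:=\prod_{i\in B_l}\chi_i$ by $\chi_{B_l}-\Pi_l\chi_{B_l}$. The
result is zero unless every $B_l$ contains an index $i$ with $x_i\neq x_i'$.
For such an index, the phase of $\chi_i$ is a polynomial of degree $k-1$ whose
leading coefficient has exact denominator $\varpi$. Weil's bound gives
$\Pi_l\chi_{B_l}=O(R^{-1/2})$. Lemma~\ref{lem:weyl}(b), in the variable
$n=x_{0,i}-z$, gives
\[
 \sum_{z=1}^R\chi_i(z)\,\e\bigl(\alpha c_i(x_{0,i}-z)^k\bigr)=O(R^{1-\sigma})
 \qquad\text{for all }\alpha\in\R.
\]
Now detect the equation in \eqref{eq:popular} by an integral over
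$\alpha\in[0,1]$. For fixed $\alpha$, the sum over one $B$-fiber factors into
$M$ sums, one for each $B_l$, and each of them is $O(R^{b_0-\sigma})$. Thus
\[
 |\mathcal I(\Theta_0)|\lesssim R^{-\sigma M}|\Omega|\leq|F|/R.
\]
Together with \eqref{eq:popular} and \eqref{eq:averaged}, this proves the
theorem.
\end{proof}

\section{The critical-density estimate without dense fibers}

\subsection{The fourth-order identity}

For $\epsilon\in\{-1,0,1\}^d$, put $\Phi_\epsilon(n):=\sum_i(\epsilon_in_i)^k$.
If $\operatorname{sgn}n_i=\epsilon_i$ for all $i$, we say that $n$ has
\emph{sign pattern} $\epsilon$. In that case $\Phi_\epsilon(n)=|n|_k^k$.

\begin{lemma}\label{lem:curvature}
Let $\cX,\cY\subset\R^d$ be $C^2$ manifolds such that $\Phi_\epsilon(x-y)$ is
constant on $\cX\times\cY$, and such that each coordinate with $\epsilon_i=0$
is constant on both. Let $U$ and $V$ be their tangent spaces at points $x$ and
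$y$ for which $x-y$ has sign pattern $\epsilon$. Then $U$ and $V$ are
orthogonal with respect to a diagonal inner product. Moreover, if
$\nu:=d-\dim U-\dim V$, there are $\mu_1,\ldots,\mu_d>0$ and functions
$f_l,f_l'$ with
\begin{equation}\label{eq:low-rank}
 \sum_{i=1}^d\mu_i\xi_i^2\zeta_i^2=\sum_{l=1}^\nu f_l(\xi)f_l'(\zeta)
 \qquad(\xi\in U,\ \zeta\in V).
\end{equation}
\end{lemma}

\begin{proof}
For each $\xi\in U$, choose a curve in $\cX$ through $x$ with velocity $\xi$,
and call its acceleration $\dot\xi$. Choose curves in $\cY$, and define
$\dot\zeta$, in the same way. Let $\phi_i^{(2)},\phi_i^{(3)},\phi_i^{(4)}$ be
the derivatives of $z\mapsto(\epsilon_iz)^k$ at $z=x_i-y_i$. If
$\epsilon_i=0$, all velocities and accelerations vanish in the $i$th
coordinate, and we use instead the derivatives of $z^k$ at $z=1$. In every
case, for some $z_i>0$,
\[
 \phi_i^{(2)}=k(k-1)z_i^{k-2}>0,\qquad
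 \mu_i:=\frac{(\phi_i^{(3)})^2}{\phi_i^{(2)}}-\phi_i^{(4)}
 =k(k-1)(k-2)z_i^{k-4}>0.
\]
Define $\ip\xi\zeta_*:=\sum_i\phi_i^{(2)}\xi_i\zeta_i$, and put
\[
 \mathsf A(\xi)_i:=\frac{\phi_i^{(3)}}{\phi_i^{(2)}}\xi_i^2+\dot\xi_i,\qquad
 \mathsf B(\zeta)_i:=\frac{\phi_i^{(3)}}{\phi_i^{(2)}}\zeta_i^2-\dot\zeta_i.
\]
Along a pair of our curves, $\Phi_\epsilon(x-y)$ is a constant function of two
parameters. The vanishing of its derivatives of orders $(1,1)$, $(2,1)$, and
$(1,2)$ says that
\[
 \ip\xi\zeta_*=0,\qquad\ip{\mathsf A(\xi)}\zeta_*=0,\qquad
 \ip\xi{\mathsf B(\zeta)}_*=0.
\]
The derivative of order $(2,2)$ gives
\[
 \sum_i\Bigl(\bigl(\phi_i^{(4)}\xi_i^2+\phi_i^{(3)}\dot\xi_i\bigr)\zeta_i^2
 -\bigl(\phi_i^{(3)}\xi_i^2+\phi_i^{(2)}\dot\xi_i\bigr)\dot\zeta_i\Bigr)=0,
\]
which rearranges to
$\ip{\mathsf A(\xi)}{\mathsf B(\zeta)}_*=\sum_i\mu_i\xi_i^2\zeta_i^2$.
Write $\R^d$ as an orthogonal sum $U\oplus V\oplus W$, so that $\dim W=\nu$.
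Then $\mathsf A(\xi)\in U\oplus W$ and $\mathsf B(\zeta)\in V\oplus W$. Only
the components in $W$ contribute to their inner product, and
\eqref{eq:low-rank} follows.
\end{proof}

\subsection{Blocks of small rank}

\begin{lemma}\label{lem:block}
Let $U,V\subset\R^d$ be subspaces with $\dim U+\dim V=d-\nu$, and suppose that
\eqref{eq:low-rank} holds with all $\mu_i>0$. If $d>2b+b^2(\nu+2b)$, there is a
set $B$ of $b$ coordinates such that
\[
 \min(\dim\pi_BU,\dim\pi_BV)\leq4\nu+1.
\]
\end{lemma}

\begin{proof}
Let $U^{(2)}$ be the span of the vectors $(\xi_i^2)_i$ with $\xi\in U$, and
define $V^{(2)}$ likewise. The nondegenerate pairing $\sum_i\mu_iz_iz_i'$ has
rank at most $\nu$ on $U^{(2)}\times V^{(2)}$. Hence
$\dim U^{(2)}+\dim V^{(2)}\leq d+\nu$. Since $\dim V^{(2)}\geq\dim V$,
\begin{equation}\label{eq:square-span}
 \dim U^{(2)}\leq\dim U+2\nu.
\end{equation}

Let $\ell_i\in U^*$ be the $i$th coordinate functional, and choose a basis
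$\mathcal B$ of $U^*$ from among the $\ell_i$. Call $i$ \emph{regular for $U$}
if $\ell_i$ is a nonzero multiple of an element of $\mathcal B$. We claim that
the other $\ell_i$ span a space of dimension at most $4\nu$.

Suppose instead that $(\ell_i)_{i\in I}$ are linearly independent, that no
$i\in I$ is regular, and that $|I|>4\nu$. Let $\mathcal R$ be the space of
$z\in\R^I$ for which the quadratic form
$\mathsf q_z:=\sum_{i\in I}z_i\ell_i^2$ is diagonal in the basis $\mathcal B$.
The forms $\ell_1^2,\ldots,\ell_d^2$ span a space of dimension $\dim U^{(2)}$,
which contains the diagonal forms. So \eqref{eq:square-span} gives
$\dim\mathcal R\geq|I|-2\nu>|I|/2$.

Let $J$ be the set of $i$ for which $z_i$ is not identically zero on
$\mathcal R$. These functionals fall into more than $|I|/2$ proportionality
classes, so one class is a singleton $\{i_0\}$. Consequently there are
$z,z'\in\mathcal R$ with supports $J$ and $J\setminus\{i_0\}$. Viewed as maps
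$U\to U^*$, the forms $\mathsf q_z$ and $\mathsf q_{z'}$ have ranges
\[
 \mathcal L=\operatorname{span}\{\ell_i:i\in J\},\qquad
 \mathcal L'=\operatorname{span}\{\ell_i:i\in J\setminus\{i_0\}\}.
\]
Both ranges are also spanned by subsets of $\mathcal B$, because the forms are
diagonal. The inverse of $\mathsf q_z$ is a nondegenerate symmetric bilinear
form on $\mathcal L$, for which $(\ell_i)_{i\in J}$ and
$\mathcal B\cap\mathcal L$ are both orthogonal bases. The orthogonal complement
of $\mathcal L'$ is thus a line containing both $\ell_{i_0}$ and an element of
$\mathcal B$. This makes $i_0$ regular, a contradiction. The claim follows,
and the same argument applies to $V$.

Now assume that the lemma fails. By the claim, fewer than $b$ indices are
irregular for $U$, and fewer than $b$ are irregular for $V$. Also, each basis
functional of $U^*$ or $V^*$ is proportional to fewer than $b$ of the nonzero
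coordinate functionals. Evaluate \eqref{eq:low-rank} on the dual bases of $U$
and $V$. This produces a matrix of rank at most $\nu$. Delete from the sum all
indices $i$ that are irregular for $U$ or $V$. The new matrix has rank at most
$\nu+2b$.

Each remaining index contributes a positive number to exactly one entry, so
there is no cancellation. The new matrix therefore has at least $(d-2b)/b$
nonzero rows, while each column has fewer than $b$ nonzero entries. A set of
columns spanning the column space must meet every nonzero row. Hence
$(d-2b)/b\leq b(\nu+2b)$, contrary to the hypothesis.
\end{proof}

\subsection{The incidence estimate}

We use two standard consequences of cell decomposition
\cite[Chapters~3, 4, and~7]{vdD}. First, a real algebraic set of bounded
complexity is a union of $O(1)$ semialgebraic $C^2$ manifolds of bounded
complexity, on each of which every coordinate projection has constant rank.
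The image of such a manifold has dimension equal to that rank. Second, a
semialgebraic set of dimension $l$ and bounded complexity contains $O(R^l)$
points with coordinates in $\{1,\ldots,R\}$, because each of its cells projects
injectively onto at most $l$ coordinates.

\begin{theorem}\label{thm:rigid}
Suppose that, for every $B$, no $B$-fiber is dense for $E$ or for $F$. Then
the proportion $\rho$ of pairs in $E\times F$ with $|x-y|_k^k=\lambda$
satisfies
\[
 \rho^{2kd}\lesssim R^{d-D_0}/N.
\]
\end{theorem}

\begin{proof}
Assume $\rho>0$. Keep only the edges for which $x-y$ has the most frequent sign
pattern $\epsilon$, and let $Z=\{i:\epsilon_i=0\}$. Let $E_z$ and $F_z$ be the
subsets of $E$ and $F$ on which $\pi_Z$ equals $z$, and let $I_z$ count the
edges between them. Since $I_z\leq|E_z||F_z|$, the Cauchy--Schwarz inequality
gives
\[
 3^{-d}\rho N\leq\sum_zI_z\leq N^{1/2}\max_zI_z^{1/2}.
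\]
Fix $z$ with $I_z\gtrsim\rho^2N$, and put
$\rho_1:=I_z/(|E_z||F_z|)\gtrsim\rho^2$. Let $E'$ consist of the points of $E_z$
with at least $\rho_1|F_z|/2$ neighbors in $F_z$. Then
$|E'|\geq\rho_1|E_z|/2$.

As in \eqref{eq:bilinear}, write
$\Phi_\epsilon(x-y)-\lambda=\Gamma(x)\cdot\Gamma'(y)$, where $\Gamma$ and
$\Gamma'$ are polynomial maps of degree at most $k$ into $\R^r$, with
$r=(k-1)d+2$. Choose a subspace $W\subset\R^r$ that maximizes
\[
 |E'\cap\Gamma^{-1}(W)|\,(\rho_1/4)^{\dim W},
\]
and let $E''=E'\cap\Gamma^{-1}(W)$. Comparison with $\R^r$ shows that
$|E''|\geq(\rho_1/4)^r|E'|$. If $\Gamma'(y)\notin W^\perp$, comparison with
$W\cap\Gamma'(y)^\perp$ shows that $y$ has at most $\rho_1|E''|/4$ neighbors in
$E''$. Therefore at least $\rho_1|E''||F_z|/4$ edges join the algebraic sets
\[
 \{x\in\R^d:\pi_Zx=z,\ \Gamma(x)\in W\}\quad\text{and}\quad
 \{y\in\R^d:\pi_Zy=z,\ \Gamma'(y)\in W^\perp\}.
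\]
This number is $\gtrsim\rho_1^{r+1}I_z\gtrsim\rho^{2r+4}N\geq\rho^{2kd}N$. On
the product of the two sets, $\Phi_\epsilon(x-y)=\lambda$ identically.

Decompose both sets into manifolds as above. Some pair $\cX,\cY$ of these
manifolds is joined by an edge $(x,y)$ and satisfies
\[
 \rho^{2kd}N\lesssim|E\cap\cX|\,|F\cap\cY|.
\]
It remains to show that the right side is $O(R^{d-D_0})$. Apply
Lemma~\ref{lem:curvature} at $(x,y)$. If $\nu\geq D_0$, the bound follows from
$\dim\cX+\dim\cY=d-\nu$.

If $\nu<D_0$, then Lemma~\ref{lem:block} applies. By symmetry we may assume
that $\dim\pi_BU\leq4\nu+1$. The inner product in Lemma~\ref{lem:curvature} is
diagonal, so the vectors in $U^\perp$ that are supported in $B$ form a space of
dimension at least $b-4\nu-1$. As $V\subset U^\perp$,
\[
 \dim\pi_{B^c}\cY=\dim\pi_{B^c}V\leq d-\dim U-b+4\nu+1.
\]
Each $B$-fiber contains fewer than $R^{b-D}$ points of $F$. Hence
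\[
 |E\cap\cX|\,|F\cap\cY|\lesssim
 R^{\dim U}\cdot R^{d-\dim U-b+4\nu+1}\cdot R^{b-D}
 =R^{d+4\nu+1-5D_0}\leq R^{d-D_0}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:local}}

\begin{proof}[Proof of part \textup{(i)}]
In terms of $t$, the right side of \eqref{eq:local1} is
\[
 R^{-k(t+t/10)}+R^{-k(t+(1-t)/10)}.
\]
There is nothing to prove when $t\leq0$. For $0\leq t\leq1/(2k)$, estimate
\eqref{eq:low} gives $\rho\lesssim R^{-1}+R^{-td/2}\lesssim R^{-11kt/10}$.
Theorem~\ref{thm:middle} covers $1/(2k)\leq t\leq1-\sigma$, and \eqref{eq:high}
covers $t\geq1-\sigma$.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
At every $n$, the value $|n|_k^k$ agrees with one of the $2^d$ forms
$\sum_i\pm n_i^k$. Therefore part (i), estimate \eqref{eq:low}, and
Theorem~\ref{thm:fibers} remain true with $|x-y|_k^k$ in place of $\Phi(x-y)$.
Put
\[
 \rho_*:=(R^{d-k}/N)^{21k/(20d)}.
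\]
If $N\leq R^{d-k}$, then $\rho\leq1\leq\rho_*$. If $N\geq R^{d+21k}$, the first
term of \eqref{eq:local1} is at most $\rho_*$, and we are done. Between these
values $\rho_*\geq R^{-24k^2/d}\geq R^{-1/3}$. In particular, \eqref{eq:low}
settles the range $R^{d+1}\leq N\leq R^{d+21k}$.

Finally, let $R^{d-k}\leq N\leq R^{d+1}$. As long as some fiber is dense for
what is left of $F$, remove the points in that fiber. This gives a partition
$F=F_0\cup\bigcup_BF_B$ in which no fiber is dense for $F_0$ and every
$B$-fiber meeting $F_B$ is dense for $F_B$. Partition $E$ in the same way.
Apply Theorem~\ref{thm:rigid} to $E_0\times F_0$. To each of the $O(1)$ other
pairs of parts, apply Theorem~\ref{thm:fibers}, interchanging the two sets if
necessary. The resulting bounds on the number of edges increase with the sizes
of the sets, so
\[
 \rho\lesssim\Bigl(\frac{R^{d-k}}N\Bigr)^{1/3}+R^{-1/3}
 +\Bigl(\frac{R^{d-D_0}}N\Bigr)^{1/(2kd)}.
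\]
The first two terms are at most $\rho_*$. The third is at most
\[
 R^{-(2k^2-1/2)/d}\leq R^{-21k(k+1)/(20d)}\leq\rho_*.\qedhere
\]
\end{proof}

\section{Strong-type estimates and completion}

\begin{lemma}\label{lem:strong}
Let $T$ be an operator with nonnegative kernel on a finite set $\cZ$. Let
$N_1=|\cZ|^2$, $N_0\geq1$, and $0<\theta_2<\theta<\theta_1$ with
$\theta\leq1/2$. Suppose that, for all nonempty $E,F\subset\cZ$ and
$N=|E||F|$,
\[
 N^{-1}\ip{T\one_E}{\one_F}\lesssim
 \min\bigl\{1,(N_0/N)^{\theta_1}\bigr\}+(N_0/N_1)^\theta(N_1/N)^{\theta_2}.
\]
Then $\|T\|_{\ell^p\to\ell^{p'}}\lesssim_{\theta,\theta_1,\theta_2}N_0^\theta$,
where $1/p=1-\theta$.
\end{lemma}

\begin{proof}
The hypothesis reads $\ip{T\one_E}{\one_F}\lesssim N_0^\theta N^{1/p}\psi(N)$,
where
\[
 \psi(N):=\min\bigl\{(N/N_0)^\theta,(N_0/N)^{\theta_1-\theta}\bigr\}
 +(N/N_1)^{\theta-\theta_2}.
\]
The sum of $\psi(2^l)$ over $1\leq2^l\leq N_1$ is $O(1)$. Given $f\geq0$,
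list its values in decreasing order, and let $f_i$ be the value in position
$2^i$. The points in positions $[2^i,2^{i+1})$ lie in a set $E_i$ of size
$2^i$. Thus $f\leq\sum_if_i\one_{E_i}$ and
$\sum_i2^if_i^p\lesssim\|f\|_p^p$. Treat $g\geq0$ in the same way. By Schur's
test,
\[
 \ip{Tf}g\lesssim N_0^\theta\sum_{i,l}\psi(2^{i+l})\,2^{i/p}f_i\,2^{l/p}g_l
 \lesssim N_0^\theta\,\|(2^{i/p}f_i)\|_2\,\|(2^{l/p}g_l)\|_2.
\]
Since $p\leq2$, this is $O(N_0^\theta\|f\|_p\|g\|_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{eq:maximal}]
Tile $\Z^d$ by cubes of side $\lceil2R\rceil$. On one tile, $A_Rf$ and $M_Rf$
depend only on the values of $f$ in the concentric cube of three times the
side. These larger cubes have bounded overlap, and $p\leq p'$, so it suffices
to prove each estimate on a single cube of side $3\lceil2R\rceil$. On such a
cube, H\"older's inequality shows that the estimate at the lower endpoint
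implies the estimates for larger $p$.

For $A_R$, apply Lemma~\ref{lem:strong} to the kernel $\one_{S_R}(x-y)$ with
$N_0=R^{d-k}$ and $\theta=k/(d+k)$. Here $N_1\asymp R^{2d}$, so
$(N_0/N_1)^\theta\asymp R^{-k}$, and the hypothesis follows from
\eqref{eq:local2} because
\[
 \frac{9k}{10d}<\frac k{d+k}<\frac{21k}{20d}.
\]
After division by \eqref{eq:card}, the norm at $p=(d+k)/d$ is
$O(R^{-d(d-k)/(d+k)})$. This is \eqref{eq:main}.

For $M_R$, linearize the supremum by choosing a radius $r(y)$ at each point.
Use \eqref{eq:local1} with $u=0$ and $v(y)=r(y)^k$, summed over the $2^d$ sign
choices. Lemma~\ref{lem:strong} applies with $N_0=R^d$ and $\theta=k/d$, and
it gives the norm $O(R^{2k-d})$ at $p=d/(d-k)$. This is \eqref{eq:maximal}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:paraboloid}]
After the analogous localization and an enlargement of $R$ by a constant
factor, we work on $\cZ=Q\times\{1,\ldots,R^k\}$. Let $E,F\subset\cZ$, let
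$N=|E||F|$, and let $\rho>0$ be the proportion of pairs whose difference has
the form $(n,|n|_k^k)$.

Let $E_l$ consist of the $l$th lowest point of $E$ on each vertical line that
has at least $l$ points of $E$, and define $F_l$ similarly. Each layer is the
graph of a function on a subset of $Q$. So \eqref{eq:local1} applies to each
pair of layers, with exponents $\theta_1'=11k/(10d)$ and $\theta_2=9k/(10d)$.

Let $K=\lceil4/\rho\rceil$. At most $|E|/K$ vertical lines meet a layer $E_l$
with $l>K$, and a point of $F$ has at most one neighbor on each line. By
symmetry, at most $2N/K\leq\rho N/2$ edges involve a layer with index greater
than $K$. There are at most $\min(K,R^k)^2$ remaining pairs of nonempty layers.
Summing \eqref{eq:local1} over them by H\"older's inequality, we find
\[
 \rho\lesssim\Bigl(\frac{K^2R^d}N\Bigr)^{\theta_1'}
 +R^{-k}\Bigl(\frac{R^{2d+2k}}N\Bigr)^{\theta_2}.
\]
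Since $K\leq5/\rho$, it follows that
\[
 \rho\lesssim\Bigl(\frac{R^d}N\Bigr)^{\theta_1}
 +R^{-k}\Bigl(\frac{R^{2d+2k}}N\Bigr)^{\theta_2},\qquad
 \theta_1:=\frac{\theta_1'}{1+2\theta_1'}=\frac{11k}{10d+22k}.
\]
Now $\theta_2<k/(d+2k)<\theta_1$. Lemma~\ref{lem:strong}, with $N_0=R^d$ and
$\theta=k/(d+2k)$, shows that $P_R$ has norm $O(R^{-d(d+k)/(d+2k)})$ at
$p=(d+2k)/(d+k)$. Larger $p$ follow from H\"older's inequality as before.
\end{proof}

The operators $A_R$ and $P_R$ are uniformly bounded on $\ell^1$ and on
$\ell^\infty$, and their $\ell^1\to\ell^\infty$ norms are $O(R^{k-d})$ and
$O(R^{-d})$. Riesz--Thorin interpolation with the endpoint estimates gives the
upper bound in \eqref{eq:all-norms}, as well as
\begin{equation}\label{eq:P-all}
 \|P_R\|_{\ell^p\to\ell^q}\lesssim
 R^{-(d+k)(\frac1p-\frac1q)}+R^{-d/p}+R^{-d/q'},
 \qquad1\leq p\leq q\leq\infty.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:fractional}]
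The boxes in Remark~\ref{rem:sharp} force the first condition in
\eqref{eq:fractional}. Testing $J_\vartheta$ and its adjoint on $\delta_0$
forces the other two. Conversely,
\[
 |J_\vartheta f|\lesssim\sum_{l\geq0}2^{ld(1-\vartheta)}P_{2^l}|f|.
\]
If all three inequalities in \eqref{eq:fractional} are strict, the norms of the
terms are summable by \eqref{eq:P-all}.

Suppose that the first is an equality. The other two then say that
$(1/p,1/q)$ is an interior point of the triangle on which the first term of
\eqref{eq:P-all} dominates. Near this point, the norms of the terms grow
geometrically on one side of the line of equality and decay geometrically on
the other. Bourgain's summation lemma \cite[Section~6.2]{CSWW} gives restricted
weak type on a segment of that line around $(1/p,1/q)$. Since $p<q$,
Marcinkiewicz interpolation along the segment gives strong type.
\end{proof}

\begin{thebibliography}{99}

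\bibitem{ACHK} T.~C. Anderson, B.~Cook, K.~Hughes, and A.~Kumchev,
\emph{Improved $\ell^p$-boundedness for integral $k$-spherical maximal
functions}, Discrete Anal. (2018); arXiv:1707.08667.

\bibitem{AS} R.~Apfelbaum and M.~Sharir, \emph{Large complete bipartite
subgraphs in incidence graphs of points and hyperplanes}, SIAM J. Discrete
Math. \textbf{21} (2007), 707--725.

\bibitem{BCSS} A.~Bhojak, S.~S. Choudhary, S.~Samanta, and S.~Shrivastava,
\emph{Sparse bounds for discrete maximal functions associated with
Birch--Magyar averages}, arXiv:2412.06348.

\bibitem{BDG} J.~Bourgain, C.~Demeter, and L.~Guth, \emph{Proof of the main
conjecture in Vinogradov's mean value theorem for degrees higher than three},
Ann. of Math. \textbf{184} (2016), 633--682.

\bibitem{CSWW} A.~Carbery, A.~Seeger, S.~Wainger, and J.~Wright,
\emph{Classes of singular integral operators along variable lines}, J. Geom.
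Anal. \textbf{9} (1999), 583--605.

\bibitem{CGFS} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer,
\emph{Some intersection theorems for ordered sets and graphs}, J. Combin.
Theory Ser. A \textbf{43} (1986), 23--37.

\bibitem{DDL} S.~Dasu, C.~Demeter, and B.~Langowski, \emph{Sharp
$\ell^p$-improving estimates for the discrete paraboloid}, arXiv:2002.11758.

\bibitem{DHV} S.~Dendrinos, K.~Hughes, and M.~Vitturi, \emph{Some subcritical
estimates for the $\ell^p$-improving problem for discrete curves},
arXiv:2012.06247.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures},
Cambridge University Press, 1998.

\bibitem{Gallagher} P.~X. Gallagher, \emph{A larger sieve}, Acta Arith.
\textbf{18} (1971), 77--81.

\bibitem{HKLMY} R.~Han, V.~Kova\v{c}, M.~T. Lacey, J.~Madrid, and F.~Yang,
\emph{Improving estimates for discrete polynomial averages}, arXiv:1910.14630.

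\bibitem{HY} R.~Han and F.~Yang, \emph{Sharp $\ell^p$-improving estimates for
fixed-radius discrete spherical averages}, arXiv:2608.08893.

\bibitem{Hughes} K.~Hughes, \emph{$\ell^p$-improving for discrete spherical
averages}, Ann. H. Lebesgue \textbf{3} (2020), 959--980; arXiv:1804.09260.

\bibitem{IR} A.~Iosevich and M.~Rudnev, \emph{Erd\H{o}s distance problem in
vector spaces over finite fields}, Trans. Amer. Math. Soc. \textbf{359} (2007),
6127--6142.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
American Mathematical Society, 2004.

\bibitem{KL} R.~Kesler and M.~T. Lacey, \emph{$\ell^p$-improving inequalities
for discrete spherical averages}, arXiv:1804.09845.

\bibitem{KM} Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the
general covariance of optimal transportation}, J. Eur. Math. Soc. \textbf{12}
(2010), 1009--1040.

\bibitem{MTW} X.-N. Ma, N.~S. Trudinger, and X.-J. Wang, \emph{Regularity of
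potential functions of the optimal transportation problem}, Arch. Ration. Mech.
Anal. \textbf{177} (2005), 151--183.

\bibitem{Magyar} \'A.~Magyar, \emph{$L^p$-bounds for spherical maximal
operators on $\Z^n$}, Rev. Mat. Iberoam. \textbf{13} (1997), 307--317.

\bibitem{MST} A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, \emph{Incidence bounds
via extremal graph theory}, arXiv:2401.06670.

\bibitem{Pierce} L.~B. Pierce, \emph{Discrete fractional Radon transforms and
quadratic forms}, Duke Math. J. \textbf{161} (2012), 69--106.

\bibitem{SS} N.~Singer and M.~Sudan, \emph{Point-hyperplane incidence geometry
and the log-rank conjecture}, arXiv:2101.09592.

\bibitem{SW} E.~M. Stein and S.~Wainger, \emph{Two discrete fractional integral
operators revisited}, J. Anal. Math. \textbf{87} (2002), 451--479.

\bibitem{Vaughan} R.~C. Vaughan, \emph{The Hardy--Littlewood method}, second
edition, Cambridge University Press, 1997.

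\bibitem{Wooley} T.~D. Wooley, \emph{Vinogradov's mean value theorem via
efficient congruencing}, Ann. of Math. \textbf{175} (2012), 1575--1627.

\end{thebibliography}

\end{document}
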